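\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amssymb,stmaryrd,mathtools,enumitem}
\usepackage{hyperref}
\spnewtheorem*{remark*}{Remark}{\bfseries}{\rmfamily}

\newcommand{\Lh}{{\mathbf{\Gamma}}}
\newcommand{\mm}{^{-}}
\newcommand{\cc}{^\circ}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ui}{[0,1]}
\newcommand{\two}{\mathbf{2}}
\newcommand{\miss}{\mathbin{\sim}}
\newcommand{\ARG}{\mkern1.5mu\text{-}\mkern1.5mu}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\Mea}{\mathcal{M}_{\Gamma}}
\newcommand{\Meac}{\mathcal{M}_{I}}
\newcommand{\PFG}{\mathbf{P}}
\newcommand{\LG}{\gamma^{\#}}
\newcommand{\LC}{\iota^{\#}}
\newcommand{\SP}[1]{\left\langle #1\right\rangle_{\Gamma}}
\newcommand{\SPc}[1]{\left\langle #1\right\rangle_{I}}
\newcommand{\PrG}[1]{\mathbb{P}_{\geq #1}\,}
\newcommand{\PrL}[1]{\mathbb{P}_{< #1}\,}
\newcommand{\true}{\mathbf{t}}
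\newcommand{\false}{\mathbf{f}}
\newcommand{\NOdM}{Ne\v{s}et\v{r}il and Ossona de Mendez}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{An elementary view on the duality behind limits of finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gehrke, Jakl and Reggio have given a logical account of the structural limits of \NOdM. They obtain the space in which these limits live as a retract of a Priestley space of measures, whose dual lattice is presented by a calculus of probabilistic operators. The measures take values in a space $\Lh$ carrying two subtractions, and the proof draws on duality for double quasi-operator algebras.

We give a short proof which needs only ordinary Priestley duality. When the points of $\Lh$ are read as cuts of the rationals, both subtractions become elementwise differences of sets, and the definition of a measure turns into the list of rules of the calculus. Soundness, completeness and compactness are thereby obtained in a single step. The computation also shows that a side condition in one of the original rules has to be dropped: with that condition, the duality fails for every Boolean algebra with more than two elements.
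\end{abstract}

\section{Introduction}

One way of taking limits of finite structures is to record their first-order statistics and let those converge. This is the approach of \NOdM~\cite{NO2012}, whose \emph{Stone pairing} associates with a finite $\sigma$-structure $A$, and a formula $\phi$ with free variables among $v_1,\dots,v_n$, the number
\begin{equation}\label{eq:pairing}
\SPc{\phi,A}=\frac{|\{\overline a\in A^n\mid A\models\phi(\overline a)\}|}{|A|^n}.
\end{equation}
For fixed $A$, this is a finitely additive $\ui$-valued measure on the Boolean algebra $\FO(\sigma)$ of formulas up to equivalence.

Gehrke, Jakl and Reggio~\cite{GJR2020,GJR2022} brought this construction within reach of Stone-Priestley duality. They replace $\ui$ by a space $\Lh$ in which each positive rational is split in two, and compare, for any distributive lattice $D$, the space $\Mea(D)$ of $\Lh$-valued measures with the space $\Meac(D)$ of classical ones. Their main result has three parts.
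\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item $\Mea(D)$ is a Priestley space, and its dual lattice is presented by generators $\PrG p a$, read ``$a$ has probability at least $p$'', and five rules (L1)--(L5).
\item $\Meac(D)$ is a retract of $\Mea(D)$, for the topologies of open down-sets.
\item For $D=\FO(\sigma)$, the retraction and its section exchange the pairing~\eqref{eq:pairing} with a $\Lh$-valued pairing. The latter is built like the recognisers for semiring quantifiers on words~\cite{GPR2017}, and sends a finite structure to its type in the probabilistic logic.
\end{enumerate}

The difficulty lies in (A), because additivity of a $\Lh$-valued measure is a pair of inequalities between two different subtractions, $-$ and $\miss$. In~\cite{GJR2020}, compactness of $\Mea(D)$ is deduced from semicontinuity properties of these operations, which are drawn from the duality theory of double quasi-operator algebras~\cite{GP2007,GP2007b}; the journal version~\cite{GJR2022} devotes two appendices to this background. The rules are then checked to be sound, and a Scott continuity argument turns prime filters into measures. Finally, the resulting map is shown to be an order embedding, surjective, and continuous.

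\subsection*{Our contribution}

We replace these steps by one computation. A point $x\in\Lh$ cuts the non-negative rationals into a lower part $L(x)$ and an upper part $U(x)$. We show that, as far as positive rationals are concerned,
\[
U(x-y)=U(x)-L(y)\qquad\text{and}\qquad L(x\miss y)=L(x)-U(y).
\]
A failure of an additivity inequality is therefore an equation $p-r=s-q$ between four rationals. Rewritten as $p+q=r+s$, it is a failure of (L4) or (L5). Thus the measures \emph{are} the two-valued models of the calculus, and (A) follows for every $D$. We need no semicontinuity of the operations, and no separate proof of compactness or soundness. Parts (B) and (C) follow from the same description of additivity.

One correction to the statement is necessary. In the text of~\cite{GJR2020}, which we quote from its arXiv version, rule (L4) carries the side condition $0\leq p+q-r\leq 1$. With the upper bound, (A) is false, already for the four-element Boolean algebra and for $\FO(\sigma)$. We prove (A) with this bound removed, a threshold above $1$ being read as ``false''. The space $\Lh$, the measures, the generators and all other rules are unchanged. The added instances of (L4) are sound, so any complete calculus has to derive them.

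Several ingredients come from earlier work. Our lower cuts are the prime filters by which $\Lh$ is described in~\cite{GJR2022}, and the passage from prime filters to measures in~\cite[Section~6]{GJR2020} already reduces additivity to rational thresholds in one direction. For real-valued valuations, expressing the modular law by thresholds is a known device: see Moshier and Jung~\cite{MJ2002}, and Coquand and Spitters~\cite{CS2009}, who also use the difference of an upper and a lower cut. What we add is that this arithmetic computes the two subtractions of $\Lh$ exactly, endpoints included, and that nothing else about them is needed.

\paragraph*{Outline of the paper.}
Section~\ref{s:prel} fixes the form of Priestley duality that we use, and Section~\ref{s:cuts} contains the computation with cuts. Part (A) is proved in Section~\ref{s:logic}, and parts (B) and (C) in Section~\ref{s:pairing}. Section~\ref{s:side}, on which these proofs do not depend, gives the counterexample to the original side condition.

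\section{Preliminaries}\label{s:prel}

\paragraph*{Notation.}
We write $\Q_+$ for the set of non-negative rationals. The letters $p,q,r,s$ always denote elements of $\Q_+$, and $\alpha,\beta,\delta$ denote reals. For $S,T\subseteq\Q$, the sets $S+T$ and $S-T$ are formed elementwise. Composition of maps is written $g\cdot f$. Lattices are bounded and homomorphisms preserve the bounds. The bounds of the lattice $D$ on which measures are defined are called $\false$ and $\true$.

\paragraph*{Priestley duality and presentations.}
Let $\two=\{0<1\}$, with the discrete topology. We use Priestley's theorem~\cite{Priestley1970} in the following form. For a distributive lattice $E$, the homomorphisms $h\colon E\to\two$, with the order and topology inherited from $\two^E$, form a Priestley space, i.e.\ a compact, totally order-disconnected space. This is the \emph{dual space} of $E$, and $e\mapsto\{h\mid h(e)=1\}$ is an isomorphism from $E$ onto its lattice of clopen up-sets.

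Suppose $E$ is presented by a set $G$ of generators and a set of rules $\phi\vdash\psi$, each imposing the inequality $\phi\leq\psi$ between two lattice terms. A \emph{model} is a map $G\to\two$ satisfying the rules. Then, as is well known,
\begin{equation}\label{eq:models}
\text{\emph{the dual space of $E$ is the ordered subspace of $\two^G$ formed by the models.}}
\end{equation}
Indeed, restriction to $G$ is a bijection from homomorphisms to models. It is monotone and continuous, and so is its inverse, because each $h(e)$ is a monotone function of finitely many values $h(g)$ with $g\in G$.

\section{The space $\Lh$ and its cuts}\label{s:cuts}

We start from the definitions of~\cite{GJR2020}. The underlying set of $\Lh$ is
\[
\{\alpha\mm\mid\alpha\in(0,1]\}\cup\{q\cc\mid q\in\Q\cap\ui\},
\]
and $\gamma\colon\Lh\to\ui$ erases the superscript. We have $x<y$ if either $\gamma(x)<\gamma(y)$, or $(x,y)=(q\mm,q\cc)$ for some $q$. The sets $\{x\mid q\cc\leq x\}$ and their complements form a subbasis for the topology. For $y\leq x$, and with $\delta=\gamma(x)-\gamma(y)$, the two subtractions are
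\begin{align}
x-y&=\begin{cases}
\delta\mm&\text{if $\delta$ is irrational, or $(x,y)$ has the form $(\alpha\mm,q\cc)$,}\\
\delta\cc&\text{otherwise,}
\end{cases}\label{eq:minus}\\
x\miss y&=\bigvee\{x-r\cc\mid y<r\cc\leq x\},\label{eq:miss}
\end{align}
where the empty join is $0\cc$.

Define the \emph{lower} and \emph{upper cut} of $x\in\Lh$ by
\[
L(x)=\{p\in\Q\cap\ui\mid p\cc\leq x\}\qquad\text{and}\qquad U(x)=\Q_+\setminus L(x).
\]
Thus $L(q\cc)=\Q\cap[0,q]$ and $L(\alpha\mm)=\Q\cap[0,\alpha)$, while every upper cut contains all rationals above $1$. A non-empty down-set of $\Q\cap\ui$ is determined by its supremum and by whether this is attained. Hence:
\begin{enumerate}[label=(C\arabic*),leftmargin=2.6em]
\item $L$ is an order isomorphism from $\Lh$ onto the non-empty down-sets of $\Q\cap\ui$. In particular, it takes non-empty joins to unions.
\item $\sup L(x)=\gamma(x)=\inf U(x)$. The supremum is attained iff $x=q\cc$ for some $q$, and the infimum is attained iff $x=p\mm$ for some rational $p$.
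\end{enumerate}

\begin{lemma}\label{l:cuts}
Let $y\leq x$ in $\Lh$, and let $d$ be a positive rational. Then
\begin{enumerate}
\item $d\in U(x-y)$ iff $d\in U(x)-L(y)$;
\item $d\in L(x\miss y)$ iff $d\in L(x)-U(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Both sets are up-sets of $\Q$ with infimum $\delta=\gamma(x)-\gamma(y)$, so they can differ only at $\delta$. Now $\delta\in U(x)-L(y)$ iff $\inf U(x)$ and $\sup L(y)$ are both attained, that is, iff $(x,y)=(p\mm,q\cc)$ with $p,q$ rational. By~\eqref{eq:minus}, this happens iff $\delta$ is rational and $x-y=\delta\mm$, that is, iff $\delta\in U(x-y)$.

2. For $r\cc\leq x$, the point $x-r\cc$ has the same superscript as $x$, so $d\in L(x-r\cc)$ iff $d+r\in L(x)$. By~\eqref{eq:miss} and (C1), it follows that $d\in L(x\miss y)$ iff $d+r\in L(x)$ for some $r\in U(y)\cap L(x)$. (If the join is empty, both sides are false, as $d>0$.) The requirement $r\in L(x)$ can be omitted, since it follows from $d+r\in L(x)$.\qed
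\end{proof}

We compare sums in $\Lh$ through their cuts. Write $(x,y)\preceq(u,v)$ if $L(x)+L(y)$ is disjoint from $U(u)+U(v)$. Spelled out, this says that whenever $p+q=r+s$,
\begin{equation}\label{eq:prec}
p\in L(x)\ \text{ and }\ q\in L(y)\quad\Longrightarrow\quad r\in L(u)\ \text{ or }\ s\in L(v).
\end{equation}
The order of the entries within each pair plays no role.

\begin{proposition}\label{p:key}
If $u\leq x$ and $y\leq v$ in $\Lh$, then
\[
x\miss u\leq v-y\quad\Longleftrightarrow\quad(x,y)\preceq(u,v).
\]
\end{proposition}
\begin{proof}
By (C1), the inequality fails iff $L(x\miss u)$ meets $U(v-y)$. The sets $U(v-y)$ and $U(v)-L(y)$ consist of positive rationals, so by Lemma~\ref{l:cuts} this happens iff $L(x)-U(u)$ meets $U(v)-L(y)$. As $p-r=s-q$ is equivalent to $p+q=r+s$, the latter means that $L(x)+L(y)$ meets $U(u)+U(v)$.\qed
\end{proof}

\section{Measures and their logic}\label{s:logic}

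Fix a distributive lattice $D$.

\begin{definition}[\cite{GJR2020}]\label{d:measure}
A \emph{$\Lh$-valued measure} on $D$ is a monotone map $\mu\colon D\to\Lh$ with $\mu(\false)=0\cc$ and $\mu(\true)=1\cc$ such that, for all $a,b\in D$,
\[
\mu(a)\miss\mu(a\wedge b)\leq\mu(a\vee b)-\mu(b)
\ \text{ and }\
\mu(a\vee b)\miss\mu(b)\leq\mu(a)-\mu(a\wedge b).
\]
These maps form an ordered subspace $\Mea(D)$ of the product $\Lh^D$.
\end{definition}

By Proposition~\ref{p:key}, for monotone $\mu$ the two inequalities are equivalent, respectively, to
\begin{align}
(\mu(a),\mu(b))&\preceq(\mu(a\wedge b),\mu(a\vee b)),\label{eq:add1}\\
(\mu(a\wedge b),\mu(a\vee b))&\preceq(\mu(a),\mu(b)).\label{eq:add2}
\end{align}

On the logical side, let $G$ be the set of symbols $\PrG p a$ with $a\in D$ and $p\in\Q\cap\ui$. Write $\bot$ and $\top$ for the empty disjunction and conjunction, and let $\PrG s a$ abbreviate $\bot$ when $s>1$. Let $\PFG(D)$ be the distributive lattice presented by $G$ and the following rules, where $a,b\in D$ and $p,q,r\in\Q\cap\ui$.
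\begin{enumerate}[label=(L\arabic*),leftmargin=2.6em]
\item $\PrG q a\vdash\PrG p a$ if $p\leq q$.
\item $\PrG p\false\vdash\bot$ if $p>0$; also $\top\vdash\PrG 0\false$ and $\top\vdash\PrG q\true$.
\item $\PrG q a\vdash\PrG q b$ if $a\leq b$.
\item $\PrG p a\wedge\PrG q b\vdash\PrG r(a\wedge b)\vee\PrG{p+q-r}(a\vee b)$ if $0\leq p+q-r$.
\item $\PrG r(a\wedge b)\wedge\PrG{p+q-r}(a\vee b)\vdash\PrG p a\vee\PrG q b$ if $0\leq p+q-r\leq1$.
\end{enumerate}
These are the rules of~\cite{GJR2020}, except that (L4) does not require $p+q-r\leq1$.

Any function $\mu\colon D\to\Lh$ gives a truth assignment $\widehat\mu\colon G\to\two$, in which $\PrG p a$ is true iff $\mu(a)\geq p\cc$. In terms of cuts,
\[
\widehat\mu(\PrG p a)=1\quad\Longleftrightarrow\quad p\in L(\mu(a)),
\]
and this remains correct for $p>1$, where both sides are false.

\begin{theorem}\label{t:duality}
For every distributive lattice $D$, the map $\mu\mapsto\widehat\mu$ is an isomorphism of ordered spaces from $\Mea(D)$ onto the dual space of $\PFG(D)$. Hence $\Mea(D)$ is a Priestley space, and $\PrG p a\mapsto\{\mu\mid\mu(a)\geq p\cc\}$ extends to an isomorphism from $\PFG(D)$ onto the lattice of clopen up-sets of $\Mea(D)$.
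\end{theorem}
\begin{proof}
By (C1), $\mu\mapsto\widehat\mu$ is an order isomorphism from $\Lh^D$ onto the set of assignments which satisfy (L1) and make every $\PrG 0 a$ true. It matches up the subbasic open sets, so it is a homeomorphism onto this set. By (L2) and (L3), the set contains all models. In view of~\eqref{eq:models}, we only have to see that $\widehat\mu$ is a model iff $\mu$ is a measure.

Rule (L2) says that $\mu(\false)=0\cc$ and $\mu(\true)=1\cc$, and (L3) says that $\mu$ is monotone. Assume these hold, and put $s=p+q-r$. Then (L4) and (L5) are the conditions~\eqref{eq:add1} and~\eqref{eq:add2}, spelled out as in~\eqref{eq:prec}, with some of the rationals confined to $\ui$. This confinement excludes no counterexample:
\begin{itemize}
\item A counterexample to~\eqref{eq:add1} has $p\in L(\mu(a))$, $q\in L(\mu(b))$ and $s\in U(\mu(a\vee b))$. Thus $p,q\leq1$. Monotonicity gives $q<s$, whence $r<p\leq1$.
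\item A counterexample to~\eqref{eq:add2} has $r\in L(\mu(a\wedge b))$, $s\in L(\mu(a\vee b))$, $p\in U(\mu(a))$ and $q\in U(\mu(b))$. Thus $r,s\leq1$. Monotonicity gives $r<p$ and $r<q$, whence $p,q<s\leq1$.
\end{itemize}
So (L4) is equivalent to~\eqref{eq:add1}, and (L5) to~\eqref{eq:add2}.\qed
\end{proof}

In logical terms, the calculus is sound and complete for $\Lh$-valued measures. As in~\cite{GJR2020}, negation is added by means of further generators $\PrL q a$ and the rule
\begin{enumerate}[label=(L\arabic*),leftmargin=2.6em,start=6]
\item $\PrL q a\wedge\PrG q a\vdash\bot$ and $\top\vdash\PrL q a\vee\PrG q a$.
\end{enumerate}

\begin{corollary}\label{c:boolean}
The rules (L1)--(L6) present the Boolean algebra of all clopen subsets of $\Mea(D)$.
\end{corollary}
\begin{proof}
A model of (L1)--(L5) extends uniquely to a model of (L1)--(L6), by giving $\PrL q a$ the value opposite to that of $\PrG q a$. This leaves the topology on the models unchanged and makes their order trivial. Now apply~\eqref{eq:models}.\qed
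\end{proof}

\begin{remark*}
The isomorphism of Theorem~\ref{t:duality} is natural in $D$. Given a homomorphism $h\colon D\to E$, the substitution $\PrG p a\mapsto\PrG p h(a)$ takes rules to rules, and precomposing $\widehat\mu$ with it yields $\widehat{\mu\cdot h}$.
\end{remark*}

\section{The retraction and the Stone pairing}\label{s:pairing}

\subsection{Measures valued in $\ui$}

Let $\Meac(D)$ be the ordered subspace of $\ui^D$ formed by the monotone maps $m$ with $m(\false)=0$, $m(\true)=1$ and $m(a)+m(b)=m(a\wedge b)+m(a\vee b)$ for all $a,b$. Define $\iota\colon\ui\to\Lh$ by $L(\iota(\alpha))=\Q\cap[0,\alpha]$. That is, $\iota(\alpha)$ is $\alpha\cc$ for rational $\alpha$, and $\alpha\mm$ otherwise.

The maps $\gamma$ and $\iota$ are monotone, preserve the endpoints, and satisfy $\gamma(\iota(\alpha))=\alpha$ and $x\leq\iota(\gamma(x))$. Moreover, $\gamma$ is continuous: by (C2), we have $\gamma(x)>\alpha$ iff some $p>\alpha$ lies in $L(x)$, and $\gamma(x)<\alpha$ iff some $p<\alpha$ lies in $U(x)$, and these are open conditions on $x$.

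\begin{theorem}\label{t:retraction}
The formulas $\LG(\mu)=\gamma\cdot\mu$ and $\LC(m)=\iota\cdot m$ define monotone maps
\[
\LG\colon\Mea(D)\to\Meac(D)\qquad\text{and}\qquad\LC\colon\Meac(D)\to\Mea(D)
\]
such that $\LG$ is continuous and $\LG\cdot\LC$ is the identity. Both maps are continuous for the topologies of open down-sets.
\end{theorem}
\begin{proof}
To see that the maps are well defined, it is enough, by~\eqref{eq:add1} and~\eqref{eq:add2}, to show that
\begin{align*}
(x,y)\preceq(u,v)\ &\Longrightarrow\ \gamma(x)+\gamma(y)\leq\gamma(u)+\gamma(v),\\
\alpha+\beta=\alpha'+\beta'\ &\Longrightarrow\ (\iota(\alpha),\iota(\beta))\preceq(\iota(\alpha'),\iota(\beta')).
\end{align*}
For the first, $L(x)+L(y)$ avoids the up-set $U(u)+U(v)$ of $\Q$, and so lies below it; now take the supremum and the infimum. For the second, the elements of $L(\iota(\alpha))+L(\iota(\beta))$ are at most $\alpha+\beta$, and those of $U(\iota(\alpha'))+U(\iota(\beta'))$ exceed $\alpha'+\beta'$.

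Monotonicity, continuity of $\LG$, and the relations $\LG(\LC(m))=m$ and $\mu\leq\LC(\LG(\mu))$ all hold coordinatewise. In particular, preimages of open down-sets under $\LG$ are open down-sets. Finally, let $C\subseteq\Mea(D)$ be a closed up-set. The two relations give $(\LC)^{-1}(C)=\LG(C)$. The left-hand side is an up-set, and the right-hand side is compact by Theorem~\ref{t:duality}, hence closed. Taking complements, preimages of open down-sets under $\LC$ are open down-sets.\qed
\end{proof}

\subsection{The $\Lh$-valued Stone pairing}

Let $\sigma$ be a relational signature and $\Fin(\sigma)$ the set of non-empty finite $\sigma$-structures up to isomorphism. Write $\Typ_n(\sigma)$ for the space of first-order types in the variables $v_1,\dots,v_n$, and $\llbracket\phi\rrbracket_n$ for the set of those containing $\phi$.

The $\Lh$-valued pairing of~\cite{GJR2020} is built in the two steps used for semiring quantifiers in~\cite{GPR2017}: count the interpretations, then pass to the definable sets. First, each tuple in $A^n$ puts the weight $(1/|A|^n)\cc$ on its type. Weights are added by the rule $p\cc+q\cc=(p+q)\cc$, so a set $K\subseteq\Typ_n(\sigma)$ receives the mass
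\[
\nu_n^A(K)=\left(\frac{|\{\overline a\in A^n\mid\text{the type of $\overline a$ in $A$ lies in $K$}\}|}{|A|^n}\right)^{\!\circ}.
\]
Second, one sets $\SP{\phi,A}=\nu_n^A(\llbracket\phi\rrbracket_n)$ when the free variables of $\phi$ are among $v_1,\dots,v_n$.

Let us say that the sentence $\PrG p\phi$ is true in $A$ if $\SPc{\phi,A}\geq p$, and that $\PrL p\phi$ is true otherwise. We call this truth assignment the \emph{probabilistic type} of $A$.

\begin{theorem}\label{t:pairing}
For $A\in\Fin(\sigma)$, the maps $\nu_n^A$ and $\SP{\ARG,A}$ are well-defined $\Lh$-valued measures on the power-set of $\Typ_n(\sigma)$ and on $\FO(\sigma)$, respectively, and
\[
\SP{\ARG,A}=\LC(\SPc{\ARG,A}),\qquad\SPc{\ARG,A}=\LG(\SP{\ARG,A}).
\]
The map $A\mapsto\SP{\ARG,A}$ is injective and, under the identifications of Theorem~\ref{t:duality} and Corollary~\ref{c:boolean}, it sends $A$ to its probabilistic type.
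\end{theorem}
\begin{proof}
Counting is additive, and a dummy variable multiplies the numerator and the denominator of~\eqref{eq:pairing} by $|A|$. Hence $\gamma\cdot\nu_n^A$ and $\SPc{\ARG,A}$ are well-defined classical measures. Their values are rational, so their composites with $\iota$ are $\nu_n^A$ and $\SP{\ARG,A}$. Theorem~\ref{t:retraction} now gives the first assertion. It follows that $\SP{\phi,A}\geq p\cc$ iff $\SPc{\phi,A}\geq p$, which identifies $\SP{\ARG,A}$ with the probabilistic type of $A$. For injectivity, note that on first-order sentences the pairing returns the truth value in $A$, and that elementarily equivalent finite structures are isomorphic~\cite[Section~1.3]{CK1990}.\qed
\end{proof}

\section{The side condition in (L4)}\label{s:side}

It remains to justify our change to the calculus. Let $\PFG_0(D)$ be the lattice obtained when (L4) is restricted to $p+q-r\leq1$, as it is in~\cite{GJR2020}. The trouble is that the restricted rule says nothing once $a\vee b$ has probability $1$.

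\begin{proposition}\label{p:counter}
If $D$ is a Boolean algebra with more than two elements, then $\PFG_0(D)$ is not isomorphic to the dual lattice of $\Mea(D)$.
\end{proposition}
\begin{proof}
We show that the dual space of $\PFG_0(D)$ has a greatest point, whereas $\Mea(D)$ has none.

Put $\tau(\false)=0\cc$, and $\tau(a)=1\cc$ for all $a\neq\false$. Then $\widehat\tau$ satisfies (L1)--(L3). Consider an instance of (L5) or of the restricted (L4). If $a\vee b\neq\false$, its right-hand side is true. If $a=b=\false$ and its left-hand side is true, then $p=q=r=0$, and again the right-hand side is true. Thus $\widehat\tau$ is a model. It falsifies only the generators $\PrG p\false$ with $p>0$, so by (L2) it is the greatest model.

Now pick $a\notin\{\false,\true\}$. There is a homomorphism $D\to\two$ sending $a$ to $1$, and another sending $\neg a$ to $1$. Both are classical measures, so their composites with $\iota$ lie in $\Mea(D)$. A greatest $\mu\in\Mea(D)$ would therefore satisfy $\mu(a)=\mu(\neg a)=1\cc$. Definition~\ref{d:measure}, with $b=\neg a$, would then give
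\[
1\mm=1\cc\miss0\cc\leq1\cc-1\cc=0\cc,
\]
a contradiction.\qed
\end{proof}

Concretely, for $a\notin\{\false,\true\}$ the restricted calculus cannot refute $\PrG 1 a\wedge\PrG 1\neg a$, although no measure satisfies this formula. In~\cite[Section~6]{GJR2020}, the missing instances are used in the proof that a prime filter defines a measure, where (L4) is applied without a check that $p+q-r\leq1$. The rule adopted here is thus the one which that argument requires.

\section*{Conclusion}

The two subtractions of $\Lh$ are the two ways of subtracting one cut from another, and the additivity of a $\Lh$-valued measure is the threshold form of the modular law. Once this is seen, the duality between measures and the probabilistic calculus is an instance of the duality between the models of a propositional theory and its Lindenbaum-Tarski algebra. The theory of double quasi-operator algebras explains how Gehrke, Jakl and Reggio arrived at these operations, but the proof of their theorem can do without it.

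\end{document}
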